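\documentclass[preprint,aps,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Th}{\Theta}
\newcommand{\ra}{\triangleleft}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cM}{{\cal M}}
\DeclareMathOperator{\sres}{sres}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Canonical Gauge Equivalences of the Multi-Component\\
Constrained sKP Hierarchies and Their Uniqueness\\ for the sAKNS System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the constrained supersymmetric KP (sKP) hierarchies of arbitrary even order with any number of even and odd eigenfunctions. Two gauge transformations to a nonstandard hierarchy are shown to preserve both Hamiltonian structures, up to a sign fixed by their parity. The same follows for the Darboux-B\"acklund transformations. For the supersymmetric AKNS (sAKNS) and two-boson (sTB) systems we prove a converse: the gauge transformations are the only nondegenerate local transformations between them. In particular, the Toda shift of the AKNS system has no local extension to the sAKNS system.
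\end{abstract}

\maketitle

\section{Introduction}

Gauge transformations of Lax operators explain many of the relations among soliton equations. For the constrained KP hierarchies they connect the standard and the modified Hamiltonian structures \cite{OS}, and for the AKNS system they produce the Toda lattice as an infinite chain of explicit canonical transformations \cite{SY,LSY}. Since the introduction of the sKP hierarchy \cite{MR}, much work has gone into finding out which of these facts survive in superspace.

The simplest examples are the sAKNS \cite{AR,AD} and the sTB \cite{BD} hierarchies. Aratyn and Rasinariu \cite{AR} related them by a gauge transformation. Shaw and Tu \cite{ST} showed that this transformation and an odd partner of it are canonical for both Hamiltonian structures. They also constructed Darboux-B\"acklund transformations (DBTs) for Lax operators with several eigenfunctions (see also \cite{ANP}), but gave no Hamiltonian structures for those operators. In \cite{TS} they treated the even transformation for one eigenfunction and arbitrary order, and announced the result for the odd one. In \cite{ST2} they found that a DBT of a differential Lax operator reverses the sign of the Gelfand-Dickey (GD) bracket. Related hierarchies have been studied in $N=2$ superspace \cite{DG,Sor,BS}. There Bonora and Sorin \cite{BS} wrote down two structures for a first-order multi-component hierarchy and transported them to a KdV-type basis, leaving the Jacobi identity of the second structure unproved in general.

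In this work we go beyond these results in two directions. First, we prove the canonical property of both gauge transformations and of the DBTs for every even order, every number of eigenfunctions and every choice of their parities. Second, we ask whether there are other transformations. The classical AKNS system has infinitely many local maps to the two-boson system, one for each site of the Toda lattice. We show that each sAKNS system has exactly one nondegenerate local map to the sTB system. Thus in the setting of \cite{ST} the canonical property holds for all such maps, with no assumption about their order or their origin.

The plan is as follows. Sections II and III describe the hierarchies and the gauge transformations. The Hamiltonian structures are constructed in Sec.~IV, and the canonical property is proved in Sec.~V by an operator calculation of the kind used in \cite{OS,TS}. Section VI deals with the DBTs and Sec.~VII with uniqueness. Section VIII contains some remarks.

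\section{Constrained sKP hierarchy}

Let $D$ be the supercovariant derivative, $D^2=\pa$, and let $|f|$ be the parity of $f$. We write $(Df)$ and $R(f)$ for the action of an operator on a superfield; juxtaposition means the operator product. Orders are counted in powers of $D$. For $R=\sum r_jD^j$, the parts with $j\geq0$, $j\geq1$ and $j<0$ are $R_+$, $R_{\geq1}$ and $R_-$. We put $\sres R=r_{-1}$ and $\str R=\int dx\,d\theta\,\sres R$, so that $\str RS=(-1)^{|R||S|}\str SR$ \cite{MR}.

Most signs disappear if conjugation is replaced by a right action. For a differential operator $R$, let $f\ra R$ be the unique superfield such that $fR-f\ra R=DR'$ with $R'$ differential. Then $f\ra g=fg$, $f\ra D=-(-1)^{|f|}(Df)$ and $f\ra(RS)=(f\ra R)\ra S$. For differential $R$ and $S$,
\begin{equation}
(RfD^{-1}gS)_-=R(f)\,D^{-1}\,(g\ra S).
\label{minus}
\end{equation}
If $E$ is an even operator and $e=E_+(1)$, the splitting $E=E_{\geq1}+e+E_-$ gives
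\begin{equation}
\begin{gathered}
(DED^{-1})_+=DE_{\geq1}D^{-1}+e,\qquad 1\ra(DED^{-1})_+=e,\\
\sres(DED^{-1})=(De)-\sres E .
\end{gathered}
\label{conj}
\end{equation}

For $k,N\geq1$ the constrained sKP hierarchy has the even Lax operator
\begin{equation}
L=A+\sum_{i=1}^N\Phi_iD^{-1}\Psi_i,\qquad
A=\pa^k+\sum_{j=0}^{2k-3}U_jD^j,\qquad |\Phi_i|+|\Psi_i|=1,
\label{lax}
\end{equation}
and the flows
\begin{equation}
\pa_{t_m}L=[L^{m/k}_+,L],\qquad \pa_{t_m}\Phi_i=L^{m/k}_+(\Phi_i),\qquad
\pa_{t_m}\Psi_i=-\Psi_i\ra L^{m/k}_+ .
\label{flow}
\end{equation}
The sAKNS hierarchy is $k=N=1$. Any pair may be numbered first, and we distinguish two cases:

(a) $f=\Phi_1$ is even;

(b) $g=\Psi_1$ is even.

\noindent The parities of the other pairs are arbitrary.

The fields and their $D$-derivatives are regarded as independent variables. Let $\cA$ be the algebra of expressions that are rational over $\mathbb C$ in the even variables and polynomial in the odd ones, and let $I$ be the ideal generated by the odd ones. The class of an element modulo $I$ is its body. A square matrix over $\cA$ is invertible if its body is.

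There are differential operators $\Delta_i,\Delta_i'$ over $\cA$ with
\begin{equation}
\Delta_i(\Phi_j)=\de_{ij},\qquad \Psi_j\ra\Delta_i'=\de_{ij}.
\label{dual}
\end{equation}
Indeed, suppose that $n$ of the $\Phi_j$ are even. Form the matrix with rows $\pa^s\Phi_j$ for $0\leq s<n$ and $\pa^s(D\Phi_j)$ for $0\leq s<N-n$. Its body consists of two nonsingular Wronskian blocks, and the rows of its inverse are the coefficients of the $\Delta_i$. The $\Delta_i'$ are found in the same way.

\section{Gauge transformations and nonstandard hierarchy}

Following \cite{AR,ST}, we define $K=f^{-1}Lf$ in case (a) and $K=D^{-1}gLg^{-1}D$ in case (b). It is convenient to work with $M=DK$, as in \cite{TS}:
\begin{equation}
G_a:\ L\to M=Df^{-1}Lf,\qquad G_b:\ L\to M=gLg^{-1}D .
\end{equation}
In both cases $M$ is odd and has one pair of eigenfunctions fewer than $L$,
\begin{equation}
M=D^{2k+1}+\sum_{j=0}^{2k-1}V_jD^j+\sum_{i=2}^N\phi_iD^{-1}\psi_i .
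\label{M}
\end{equation}
The new fields are local expressions in the old ones:
\begin{align}
G_a:\quad &M_+=Df^{-1}Af+\sum_{i=1}^N(-1)^{|\Phi_i|}\Phi_i\Psi_i,&&
\phi_i=(D(\Phi_i/f)),&&\psi_i=\Psi_if,\label{ga}\\
G_b:\quad &M_+=gAg^{-1}D+\sum_{i=1}^N(-1)^{|\Psi_i|}\Phi_i\Psi_i,&&
\phi_i=g\Phi_i,&&\psi_i=(\Psi_i/g)\ra D.\label{gb}
\end{align}
In particular, $V_{2k-1}=kf_x/f$ in case (a) and $V_{2k-1}=-kg_x/g$ in case (b).

Put $B=(K^{m/k})_{\geq1}$, $\tilde B=DBD^{-1}$ and $e=K^{m/k}_+(1)$. In case (a) we have $f^{-1}L_+^{m/k}f=B+e$ and $\pa_{t_m}f=ef$. In case (b), Eq.~(\ref{conj}) gives $gL_+^{m/k}g^{-1}=\tilde B+e$ and $\pa_{t_m}g=-eg$. When (\ref{flow}) is transformed, the terms with $e$ cancel, and both cases lead to the nonstandard hierarchy
\begin{equation}
\pa_{t_m}K=[B,K],\qquad \pa_{t_m}\phi_i=\tilde B(\phi_i),\qquad
\pa_{t_m}\psi_i=-\psi_i\ra B .
\label{kflow}
\end{equation}
For $k=N=1$ this is the sTB hierarchy, with $K=\pa+u+D^{-1}\gamma$. The variables of \cite{BD,ST} are related to ours by $u=-(DJ_0)$ and $\gamma=J_1$, and
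\begin{equation}
G_a:\ u=\frac{\Phi_x}{\Phi},\ \ \gamma=\Phi\Psi;\qquad
G_b:\ u=-\frac{\Psi_x}{\Psi},\ \ \gamma=\Phi\Psi+(D^3\ln\Psi).
\label{g11}
\end{equation}

The pairs $\phi_i,\psi_i$ again have dual operators as in (\ref{dual}). In case (a), for $i\geq2$, the operator $\Delta_if$ annihilates $1$ and so equals $\tilde\Delta_iD$. The operators $\tilde\Delta_i$ and $f^{-1}\Delta_i'$ are then dual to the $\phi_j$ and the $\psi_j$. In case (b) we write $g\Delta_i'=D\tilde\Delta_i'$ and use $\Delta_ig^{-1}$ and $\tilde\Delta_i'$.

\section{Hamiltonian structures}

The Hamiltonian operators contain $D^{-1}$, so we first fix their meaning. Let $\cM$ be the set of formal expressions $\sum R_\nu(p_\nu)$, where the $p_\nu$ are independent symbols and the $R_\nu$ are super-pseudo-differential operators over $\cA$. Since $D$ acts bijectively on $\cM$, both $D^{-1}(s)$ and $s\ra D^{-1}$ are well defined for $s\in\cM$. Two matrix operators are equal if they agree on the symbols. Covectors and their images will have components in $\cM$, with parities such that variations and pairings are even. In a pairing, the variations are independent test superfields.

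To treat $L$ and $M$ together, consider $\La=\La_++\sum a_iD^{-1}b_i$, where the $a_i,b_i$ have dual operators $\Delta_i,\Delta_i'$. A covector is a triple $(X_-,\xi_i,\eta_i)$, paired with a variation of the fields by
\begin{equation}
\str\Big(X_-\de\La_++(-1)^{|\La|}\sum\de a_iD^{-1}\xi_i+\sum\eta_iD^{-1}\de b_i\Big).
\label{pair}
\end{equation}
By (\ref{minus}), this pairing equals $\str(X\de\La)$ for an operator $X=X_-+X_+$ if
\begin{equation}
\xi_i=b_i\ra X_+,\qquad \eta_i=X_+(a_i).
\label{rep}
\end{equation}
We then say that $X$ represents the covector. The next two facts allow us to pass from identities for Lax operators to identities for the individual fields.

(A) {\it Every covector is represented by an operator.} Put $X^0=\sum\eta_j\Delta_j$ and $\xi_i'=\xi_i-b_i\ra X^0$, and let $s_{ij}=D^{-1}(\xi_i'a_j)$. Then
\begin{equation}
X_+=X^0+\sum_i\Delta_i'\Big[\xi_i'-D\sum_js_{ij}\Delta_j\Big]
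\end{equation}
solves (\ref{rep}). Indeed, the operator in square brackets annihilates every $a_l$, and its right action on $1$ gives $\xi_i'$.

(B) {\it A variation of the fields with $\de\La=0$ vanishes.} Clearly $\de\La_+=0$. Multiply $\de\La_-=0$ by $\Delta_i$ on the left and by $\Delta_j'$ on the right, and take the negative part. This gives $sD^{-1}+D^{-1}s'=0$, where $s=\Delta_i(\de a_j)$ and $s'=\de b_i\ra\Delta_j'$. Hence $Ds+s'D=0$. Applying this operator to $1$ gives $(Ds)=0$, so $s=s'=0$. Multiplying $\de\La_-=0$ by $\Delta_j'$ alone now gives $\de a_j=0$, and multiplying it by $\Delta_i$ alone gives $\de b_i=0$.

Next consider the GD map
\begin{equation}
J_\La(X)=(\La X)_+\La-\La(X\La)_+=\La(X\La)_--(\La X)_-\La .
\label{J}
\end{equation}
By (\ref{minus}), $\de\La=J_\La(X)$ is induced by the variation
\begin{equation}
\de\La_+=J_\La(X)_+,\qquad \de a_i=(\La X)_+(a_i),\qquad \de b_i=-b_i\ra(X\La)_+ .
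\label{lift}
\end{equation}
This variation depends only on the covector. To see this, note that $(\La X_+)_-=\sum a_jD^{-1}\xi_j$ and $(X_+\La)_-=\sum\eta_jD^{-1}b_j$. With $\omega_{ij}=b_i\eta_j-\xi_ia_j$ we then obtain
\begin{align}
\de\La&=J_\La(X_-)-\sum a_jD^{-1}\xi_j\La+\La\sum\eta_jD^{-1}b_j,\nonumber\\
\de a_i&=(\La X_-)_+(a_i)+\La_+(\eta_i)+\sum_ja_jD^{-1}(\omega_{ji}),\label{expl}\\
\de b_i&=-b_i\ra(X_-\La)_+-\xi_i\ra\La_++\sum_j(\omega_{ij}\ra D^{-1})\,b_j .\nonumber
\end{align}
These are the super analogues of the formulas of \cite{OS,HST}; for one pair see \cite{TS}.

For $\La=L$, the variation $J_L(X)$ has order at most $2k-1$, and its coefficient of $D^{2k-1}$ is $\sres[X,L]$. To preserve the form (\ref{lax}) we add $\alpha D^{1-2k}+\beta D^{-2k}$ to $X$, which does not change the pairing. This adds $\alpha(D\Phi_i)+\beta\Phi_i$ to $\de\Phi_i$ and $-\Psi_i\ra(\alpha D+\beta)$ to $\de\Psi_i$. To $\de L$ it adds
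\begin{equation}
[\alpha D+\beta,L]=-k\alpha_xD^{2k-1}-(k\beta_x+2\alpha U_{2k-3})D^{2k-2}+\cdots,
\end{equation}
where $U_{-1}=\sres L$ if $k=1$. Hence there is exactly one choice of $\alpha,\beta\in\cM$ for which $\de L$ has order at most $2k-3$. Terms of $X$ of order below $-2k$ drop out of (\ref{lift}), so the result depends only on the pairing. This defines the second structure $Q$.

Replacing $L$ by $L+\la$ in (\ref{expl}) changes $Q$ into $Q+\la P$, where the first structure is
\begin{equation}
P:\qquad \de A=[A,X_-]_+,\qquad \de\Phi_i=\eta_i,\qquad \de\Psi_i=-\xi_i .
\end{equation}
Here $[A,X_-]_+$ has order at most $2k-3$, so $\alpha$ and $\beta$ are unchanged. For $k=N=1$ in case (a), the map $Q$ reads
\begin{equation}
\begin{aligned}
\de\Phi&=\eta_x-(D(\alpha\Phi))+\beta\Phi,&\qquad \alpha_x&=\Phi\xi-\eta\Psi,\\
\de\Psi&=\xi_x+(D\Psi)\alpha-\Psi\beta,&\beta_x&=2\alpha\Phi\Psi-\Phi(D\xi)+\eta(D\Psi),
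\end{aligned}
\end{equation}
which is the operator of \cite{AD,ST}.

For $\La=M$ and an odd operator $Y$, the coefficient of $D^{2k}$ in $J_M(Y)$ is $-\sres(MY+YM)$. We remove it by adding $-hD^{-2k-1}$ to $Y$. This defines the second structure
\begin{equation}
\Th_2:\qquad \de M=J_M(Y)+[M,h],\qquad (Dh)=\sres(MY+YM),
\label{theta}
\end{equation}
with $\de\phi_i$ and $\de\psi_i$ given by (\ref{lift}). The expression for $\de M$ is quadratic in $M$ and vanishes for $M=D$, while $\de\phi_i$ and $\de\psi_i$ are linear in the operator $M$. Therefore the shift $M\to M+\la D$ turns $\Th_2$ into $\Th_2+\la\Th_1$, and this defines $\Th_1$.

We now check the Jacobi identity. Put $n=2k+1$. On the space of all operators $D^n+V_{n-1}D^{n-1}+\cdots$, with an infinite negative part allowed, the GD bracket $\{F,F'\}=\str\big(dF'\,J(dF)\big)$ of local functionals is antisymmetric and satisfies the Jacobi identity \cite{FR,Yu,DH}. Conjugation by an even invertible superfield commutes with $(\ )_+$ and so preserves this bracket. Hence the invariant functionals form a subalgebra.

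The substitution $D\to D-V_{n-1}$ is such a conjugation. It is local and it removes $V_{n-1}$. Thus every local functional on the slice $V_{n-1}=0$ has a unique local invariant extension. The gradient $Y$ of this extension satisfies $\sres(MY+YM)=0$, by invariance. The induced bracket on the slice is therefore the one given by (\ref{theta}). By (\ref{lift}), its Hamiltonian flows are tangent to the set (\ref{M}), so it restricts to that set. The shift by $\la D$ is a constant translation within the set, so the same holds for every $\la$.

Consequently $\Th_2+\la\Th_1$ is a local Poisson bracket on the local functionals of the coefficients of $M$. By (A), these brackets determine the operator $\Th_2+\la\Th_1$ on all the fields. This is the sense in which we call our nonlocal operators Hamiltonian and compatible.

Finally, let $H_m=\frac km\str L^{m/k}$ and $\tilde H_m=\frac km\str K^{m/k}$. Their gradients are represented by $X=L^{m/k-1}$ and $Y=K^{m/k-1}D^{-1}$. Inserting $X$ in (\ref{lift}) gives (\ref{flow}), with $\alpha=\beta=0$. Inserting $Y$ in (\ref{theta}) and using (\ref{conj}) with $E=YM=K^{m/k}$ gives $h=e$ and (\ref{kflow}). If we repeat this for $H_{m+k}$ at $L+\la$ and for $\tilde H_{m+k}$ at $M+\la D$, we obtain $\pa_{t_{m+k}}+\la\pa_{t_m}$. Hence the two hierarchies are
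\begin{equation}
\pa_{t_m}=Q\,dH_m=P\,dH_{m+k},\qquad
\pa_{t_m}=\Th_2\,d\tilde H_m=\Th_1\,d\tilde H_{m+k}.
\end{equation}

\section{Canonical property of the gauge transformations}

Let $G_a',G_b'$ be the linearizations of (\ref{ga}) and (\ref{gb}), and let $\dag$ denote the transpose with respect to (\ref{pair}). Both linearizations are invertible over $\cM$. In case (a), $\de V_{2k-1}=k(\de f/f)_x$ determines $\de f$, and then $\de\phi_i,\de\psi_i$ determine $\de\Phi_i,\de\Psi_i$ for $i\geq2$. What remains of $\de M_+$ is a differential operator of order at most $2k-2$. It can be written in exactly one way as $Df^{-1}\de A\,f+f\de\Psi_1$. Case (b) is the same, with $g\,\de A\,g^{-1}D+g\,\de\Phi_1$.

Take a covector for the fields of $M$. By (A), it is represented by an odd operator $Y$. We pull it back, apply $Q$, and compute the resulting $\de M$.

In case (a) put
\begin{equation}
Z=YD,\qquad \rho=\sres[Z,K],\qquad \sigma=D^{-1}(\rho),\qquad c=(KZ)_+(1).
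\end{equation}
Since $\de K=f^{-1}\de L\,f+[K,\de f/f]$, we have
\begin{equation}
\str(Y\de M)=\str(Z\de K)=\str(fZf^{-1}\de L)+\int dx\,d\theta\,\rho\,\de f/f .
\end{equation}
The pulled-back covector is thus the one represented by $fZf^{-1}$, plus the covector whose only component is $\xi_1=-\rho/f$. Equations (\ref{lift}) and (\ref{expl}) give
\begin{equation}
f^{-1}\de L\,f=J_K(Z)+D^{-1}\rho K,\qquad \de f/f=c+\sigma .
\end{equation}
The coefficient of $D^{2k-1}$ is $\rho-\rho=0$, so $\alpha=0$. The correction by $\beta$ adds $[\beta,L]$ to $\de L$ and $\beta f$ to $\de f$, and these cancel in $\de K$. Therefore
\begin{equation}
\de M=D(KZ)_+K-M(ZK)_++\rho K+M(c+\sigma)-D(c+\sigma)K .
\end{equation}
Now $ZK=YM$ and $DKZD^{-1}=MY$. By (\ref{conj}), $D(KZ)_+K=((MY)_+-c)M+DcK$. Moreover $\rho=D\sigma-\sigma D$. It follows that
\begin{equation}
\de M=J_M(Y)+[M,c+\sigma].
\label{key}
\end{equation}
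The last formula of (\ref{conj}) gives $(D(c+\sigma))=\sres(MY+YM)$. So $c+\sigma=h$, and (\ref{key}) is (\ref{theta}).

In case (b) let $\tilde K=gLg^{-1}=MD^{-1}$, and put
\begin{equation}
Z=DY,\qquad \rho=\sres[\tilde K,Z],\qquad \sigma=D^{-1}(\rho),\qquad c=(YM)_+(1).
\end{equation}
Moving $D$ around the supertrace now costs a sign:
\begin{equation}
-\str(Y\de M)=\str(Z\de\tilde K)=\str(g^{-1}Zg\,\de L)+\int dx\,d\theta\,\rho\,\de g/g .
\end{equation}
Minus the pulled-back covector is thus the one represented by $g^{-1}Zg$, plus $\eta_1=\rho/g$. We have $\rho\ra D^{-1}=-\sigma$ and $Z\tilde K=DYMD^{-1}$, so (\ref{conj}) gives $1\ra(Z\tilde K)_+=c$. Hence
\begin{equation}
g\,\de L\,g^{-1}=J_{\tilde K}(Z)+\tilde K\rho D^{-1},\qquad \de g/g=-(c+\sigma).
\end{equation}
Again $\alpha=0$, and $\beta$ cancels in $\de\tilde K=g\,\de L\,g^{-1}+[\de g/g,\tilde K]$. Using $\tilde KZ=MY$ and $(Z\tilde K)_+D=D((YM)_+-c)+cD$, we find
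\begin{equation}
\de M=(MY)_+M-M(YM)_++Mc+\tilde K(\rho+\sigma D)-(c+\sigma)M .
\end{equation}
Since $\rho+\sigma D=D\sigma$, this is (\ref{key}) once more, and $c+\sigma=h$ by (\ref{conj}).

In each case we have two variations of the fields that induce the same $\de M$. By (B), they coincide. The calculation is unchanged if $L$ is replaced by $L+\la$, which replaces $M$ by $M+\la D$. Also $\str K^{m/k}=\pm\str L^{m/k}$ according to the parity of the gauge operator. We have proved the first main result: {\it for all $k,N\geq1$, all parities of the eigenfunctions and all $\la$,}
\begin{equation}
\begin{aligned}
G_a'(Q+\la P)G_a'^{\dag}&=\Th_2+\la\Th_1,&\qquad \tilde H_m\circ G_a&=H_m,\\
G_b'(Q+\la P)G_b'^{\dag}&=-(\Th_2+\la\Th_1),&\tilde H_m\circ G_b&=-H_m .
\end{aligned}
\label{main}
\end{equation}
Since $G_a'$ and $G_b'$ are invertible, $P$ and $Q$ are Hamiltonian and compatible in the sense of Sec.~IV. Both become local in the coefficients of $M$.

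\section{Darboux-B\"acklund transformations}

Let $L$ belong to case (a) and $\hat L$ to case (b). Suppose that $G_a(L)=G_b(\hat L)$ as collections of fields, and that $\hat\Psi_1=1/\Phi_1$. By (\ref{ga}) and (\ref{gb}) this means
\begin{equation}
\hat L=TLT^{-1},\quad T=\Phi_1D\Phi_1^{-1},\qquad
\hat\Phi_i=T(\Phi_i),\quad \Psi_i=\hat\Psi_i\ra T\quad(i\geq2),
\label{dbt}
\end{equation}
with $\hat A$ and $\hat\Phi_1$ determined by $M_+$. This is the DBT of \cite{ST}, for any order. It reverses the parity of every pair, and its inverse is the DBT triggered by the adjoint eigenfunction $\hat\Psi_1$.

For $N>1$ the map (\ref{dbt}) is nonlocal, because finding $\hat\Psi_i$ requires an integration. However, the fields of both $L$ and $\hat L$ are local expressions in $U_j$, $\Phi_i$, $\Psi_1$ and $\hat\Psi_2,\dots,\hat\Psi_N$. The identities (\ref{main}) have coefficients that are polynomial in the fields, their derivatives and $1/f$ or $1/g$. They therefore remain valid in these common variables. The linearization of (\ref{dbt}) is ${\cal T}'=G_b'^{-1}G_a'$, and we obtain
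\begin{equation}
{\cal T}'(Q+\la P){\cal T}'^{\dag}=-(\hat Q+\la\hat P),\qquad \hat H_m=-H_m .
\label{dbtcan}
\end{equation}
Thus {\it a product of $l$ such DBTs or their inverses, triggered by any of the even (adjoint) eigenfunctions in the Lax operator, multiplies both Hamiltonian structures and all the Hamiltonians by $(-1)^l$.}

\section{Uniqueness of the gauge transformations}

We now take $k=N=1$ and $t=t_2$. In both cases (a) and (b) the sAKNS system is
\begin{equation}
\Phi_t=\Phi_{xx}+2\Phi\,(D(\Phi\Psi)),\qquad \Psi_t=-\Psi_{xx}-2\Psi\,(D(\Phi\Psi)).
\label{sakns}
\end{equation}
With $v=(D\gamma)$ and $\zeta=\gamma+(Du)$, the sTB system is
\begin{equation}
\begin{aligned}
u_t&=(u_x+u^2+2v)_x,&\qquad \gamma_t&=(-\gamma_x+2u\gamma)_x,\\
v_t&=(-v_x+2uv+2\zeta\gamma)_x,&\zeta_t&=(\zeta_x+2u\zeta)_x,
\end{aligned}
\label{stb}
\end{equation}
where the second line follows from the first.

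A {\it local transformation} from one of these three systems to another is a pair of elements of the algebra $\cA$ of the first system, with the appropriate parities, that satisfies the second system by virtue of the first. It is {\it nondegenerate} if the body of its even member is not constant. We assume nothing about its order, its invertibility, the Lax operators or the brackets.

Let $(\hat u,\hat\gamma)$ be a nondegenerate local transformation from case (a) to (\ref{stb}), with the associated $\hat v$ and $\hat\zeta$. Unhatted $u,\gamma,v,\zeta$ will denote the values given by $G_a$. We determine the transformation in three steps, by powers of the ideal $I$.

(i) {\it The bosonic part.} The bodies $q$ of $\Phi$ and $r$ of $(D\Psi)$ generate the differential field $\cF=\cA/I$ and satisfy the AKNS equations. Define the Toda variables by
\begin{equation}
q_0=q,\quad q_{-1}=\frac1r,\quad u_n=\frac{q_{n,x}}{q_n},\quad
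v_n=\frac{q_n}{q_{n-1}},\quad v_{n+1}=v_n+u_{n,x}.
\end{equation}
The shift $n\to n+1$ is an automorphism of $\cF$ commuting with $\pa$ and $\pa_t$ \cite{SY,LSY}. Thus, with $r_n=1/q_{n-1}$ and $C_n=\pa^2+2v_n$,
\begin{equation}
q_{n,t}=C_n(q_n),\qquad r_{n,t}=-C_n(r_n).
\label{akns}
\end{equation}
We attach two sets of coordinates to the site $n$:
\begin{equation}
z_{2n}=q_n,\quad z_{2n+1}=q_{n,x};\qquad w_{-2n}=1/q_n,\quad w_{1-2n}=(1/q_n)_x .
\end{equation}
By induction on $j\geq0$, the differences $z_j-\pa^jq$ and $w_{j+2}-\pa^jr$ contain only derivatives of $q,r$ of order less than $j$. On each site the two sets are birationally related. Hence the $z_j$, and likewise the $w_j$, are independent generators of $\cF$.

For nonconstant $F\in\cF$, let $d_+(F)$ be the largest $j$ such that $F$ depends on $z_j$. Define $d_-(F)$ in the same way with the $w_j$, and put $d_\pm=-\infty$ on constants. By the Toda equation and (\ref{akns}), both $z_{j,x}-z_{j+1}$ and $z_{j,t}-z_{j,xx}$ have $d_+\leq j$. For $s=d_+(F)$ the chain rule then gives
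\begin{equation}
\begin{gathered}
d_+(F_x)=s+1,\qquad \frac{\pa F_x}{\pa z_{s+1}}=\frac{\pa F}{\pa z_s},\qquad d_+(F_t+F_{xx})=s+2,\\
d_+(F_t-F_{xx})\leq s+1,\qquad
\frac{\pa(F_t-F_{xx})}{\pa z_{s+1}}=-2\Big(\frac{\pa F}{\pa z_s}\Big)_x .
\end{gathered}
\label{ord}
\end{equation}
The same formulas hold with $z,d_+,t$ replaced by $w,d_-,-t$. In particular, $F_x=0$ only for constant $F$.

Let $U,V$ be the bodies of $\hat u,\hat v$, and put $W=V+U_x$. From (\ref{stb}),
\begin{equation}
U_t-U_{xx}=2UU_x+2V_x,\qquad V_t+V_{xx}=2(UV)_x,\qquad W_t-W_{xx}=2(UW)_x .
\label{tb}
\end{equation}
If $V$ is not constant, the second equation and (\ref{ord}) give $d_+(UV)=d_+(V)+1$. Since $U$ is not constant, we have $d_+(V)<d_+(U)$ in all cases. The third equation gives $d_-(W)<d_-(U)$ in the same way.

Put $l=d_+(U)$ and $y=(\pa U/\pa z_l)^{-1}$. Differentiating the first equation of (\ref{tb}) with respect to $z_{l+1}$ gives $U=y_x/y$. Hence $y$ is not constant, and $d_\pm(y)=d_\pm(U)-1$. Integrating the same equation, we obtain a constant $\kappa$ such that
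\begin{equation}
y_t-y_{xx}=(2V+\kappa)y,\qquad (1/y)_t+(1/y)_{xx}=-(2W+\kappa)/y .
\end{equation}
Let $s=d_+(y)$ and $s'=d_-(y)$. The two right-hand sides have $d_+\leq s$ and $d_-\leq s'$, respectively. By (\ref{ord}) there are nonzero constants $\mu,\nu$ with
\begin{equation}
\frac{\pa y}{\pa z_s}=\mu,\qquad \frac{\pa(1/y)}{\pa w_{s'}}=\nu .
\label{ends}
\end{equation}

The variables $z_s$ and $w_{s'}$ belong to the last and the first site on which $y$ depends. If these sites are different, the two derivations in (\ref{ends}) commute. Differentiating $\pa y/\pa w_{s'}=-\nu y^2$ with respect to $z_s$ then gives $0=-2\mu\nu y$, which is false. So $y$ depends on a single site $n$. If it depended on $q_{n,x}$, both $y$ and $1/y$ would be polynomials of degree one in $q_{n,x}$, which is impossible. Thus $y=\mu q_n+\mu'$ and $1/y=\nu/q_n+\nu'$ with constants $\mu',\nu'$, and this forces $\mu'=0$.

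We get $U=u_n$ and $V=v_n-\kappa/2$. The second equation of (\ref{tb}) then gives $\kappa u_{n,x}=0$. Therefore
\begin{equation}
U=u_n,\qquad V=v_n,\qquad W=v_{n+1}\qquad\text{for some }n\in\mathbb Z .
\label{body}
\end{equation}

(ii) {\it The part linear in the fermions.} In this step operators are ordinary (pseudo-)differential operators in $\pa$ over $\cF$. We say that $R$ leads from $l$ to $n$ if
\begin{equation}
R_t=C_nR-RC_l .
\end{equation}
For example, the Darboux operator $\pa-u_l$ leads from $l$ to $l+1$. We claim that a nonzero differential operator can lead from $l$ to $n$ only if $n\geq l$, and that it is a constant if $n=l$.

For $n=l$ we may assume $l=0$. The leading coefficient of any pseudo-differential solution of $R_t=[C_0,R]$ is constant, and ${\cal L}=\pa+q\pa^{-1}r$ is a solution. Subtracting powers of ${\cal L}$ one at a time gives $R=\sum c_j{\cal L}^j$ with constant $c_j$. If $R$ is differential, then $c_{-1}+\sum_{j\geq1}c_j\res{\cal L}^j=0$. For $j\geq1$ the polynomial $\res{\cal L}^j$ is homogeneous of weight $j+1$, where $q$, $r$ and $\pa$ have weight one. It is nonzero, because its quadratic part is $\sum_{i=0}^{j-1}(-1)^i(\pa^{j-1-i}q)(\pa^ir)$. Hence $c_j=0$ for $j\geq1$, and $R$ is constant. If $n<l$, then $(\pa-u_{l-1})\cdots(\pa-u_n)R$ has positive order and leads from $l$ to $l$, which we have just excluded. This proves the claim.

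Put $\chi=(D\Phi)$. Modulo $I^2$, Eq.~(\ref{sakns}) gives
\begin{equation}
\chi_t=C_0(\chi)+2q(q\Psi)_x,\qquad \Psi_t=-C_0(\Psi).
\end{equation}
There are unique differential operators $R_1,\dots,R_4$ such that, modulo $I^2$,
\begin{equation}
\hat\gamma/q_n\equiv R_1(\chi)+R_2(\Psi),\qquad q_n\hat\zeta\equiv R_3(\chi)+R_4(\Psi).
\end{equation}
Neither expression vanishes, since $DI^2\subset I$, whereas $(D\hat\gamma)$ and $(D\hat\zeta)$ have the nonzero bodies $v_n$ and $v_{n+1}$. By (\ref{stb}), (\ref{akns}) and (\ref{body}), the first expression solves $F_t=-C_n(F)$ and the second solves $F_t=C_{n+1}(F)$.

The first condition requires $R_{1,t}+R_1C_0+C_nR_1=0$. Comparing leading terms gives $R_1=0$. What is left is $R_{2,t}=R_2C_0-C_nR_2$. This says that the adjoint of $R_2$ leads from $n$ to $0$. Hence $n\leq0$.

The second condition says that $R_3$ leads from $0$ to $n+1$ and that
\begin{equation}
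R_{4,t}-R_4C_0-C_{n+1}R_4+2R_3\,q\pa q=0 .
\label{r4}
\end{equation}
By comparison of leading terms, (\ref{r4}) has at most one pseudo-differential solution $R_4$. From $q_t=C_0(q)$ we find that $S=q\pa^{-1}q$ satisfies $S_t-SC_0-C_0S+2q\pa q=0$. Therefore $R_4=R_3S$, and so $R_3\neq0$. The negative part of $R_3S$ is $R_3(q)\pa^{-1}q$, and it must vanish. Thus $R_3=R'(\pa-u_0)$, where $R'$ is a nonzero differential operator leading from $1$ to $n+1$. Hence $n\geq0$.

We conclude that $n=0$ and that $R_2$ and $R'$ are constants. Then $\hat\gamma\equiv R_2\gamma$ and $\hat\zeta\equiv R'\big((\chi/q)_x+q\Psi\big)\equiv R'\zeta$. Applying $D$ and comparing bodies with (\ref{body}) gives $R_2=R'=1$. So the four differences $\hat u-u$, $\hat v-v$, $\hat\gamma-\gamma$ and $\hat\zeta-\zeta$ lie in $I^2$.

(iii) {\it The higher terms.} Here we use the symbolic method \cite{GD,SW}. Suppose that the four differences are not all zero, and let $p\geq2$ be the largest integer such that they all lie in $I^p$. Subtract the equations (\ref{stb}) for the two solutions and reduce modulo $I^{p+1}$. The class $F$ of each difference then satisfies an equation
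\begin{equation}
F_t\mp F_{xx}=\cdots,
\label{diff}
\end{equation}
whose right-hand side is linear over $\cF$ in the four classes and their first $x$-derivatives.

The space $I^p/I^{p+1}$ is spanned over $\cF$ by products of $p$ factors $\pa^j\chi$ or $\pa^j\Psi$. Grade these products by the total number of derivatives, and let $d$ be the highest degree that occurs in the four classes. In degree $d+2$ the right-hand side of (\ref{diff}) does not contribute. On the left, only the action of $\pa$ on the odd factors and the terms $\chi_t=\chi_{xx}$, $\Psi_t=-\Psi_{xx}$ contribute.

Identify a combination of products having $i$ factors of type $\chi$ with a polynomial in $x_1,\dots,x_p$ over $\cF$, antisymmetric in the first $i$ and in the last $p-i$ variables. The exponents record the numbers of derivatives. In this notation $\pa_t\mp\pa^2$ acts on the terms of degree $d$ as multiplication by
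\begin{equation}
x_1^2+\cdots+x_i^2-x_{i+1}^2-\cdots-x_p^2\mp(x_1+\cdots+x_p)^2 .
\end{equation}
For $p\geq2$ this polynomial contains $x_1x_2$ and so is not zero. Hence all terms of degree $d$ vanish, a contradiction. Therefore $\hat u=u$ and $\hat\gamma=\gamma$.

The substitution $(\Phi,\Psi,t)\to(\Psi,\Phi,-t)$ exchanges the two cases of (\ref{sakns}). The substitution $(u,\gamma,t)\to(-u,\zeta,-t)$ preserves (\ref{stb}). Together they exchange $G_a$ and $G_b$ in (\ref{g11}), so case (b) follows from case (a). We have proved the second main result: {\it $G_a$ and $G_b$ are the only nondegenerate local transformations from the sAKNS systems (a) and (b), respectively, to the sTB system.}

The other transformations among the three systems are found by composing with $G_a$ or $G_b$. Two observations are needed. First, $\pa$ annihilates only the constants in $\cA$, by (\ref{ord}) and the grading in (iii). Second, $G_a$ embeds the algebra of the sTB system into that of case (a). Indeed, the derivatives of $u,v,\gamma,\zeta$ are triangular in those of $q_x,r,\Psi,\chi_x$ to lowest order in $I$. The image of this embedding is invariant under the scalings $(\Phi,\Psi)\to(c\Phi,c^{-1}\Psi)$ element by element. Comparing the composite maps with (\ref{g11}), we obtain the complete list of the remaining nondegenerate local transformations:
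\begin{enumerate}
\item From either sAKNS system to itself there are only the scalings.
\item From case (a) to case (b) there are only the maps
\begin{equation}
\hat\Psi=c/\Phi,\qquad \hat\Phi=c^{-1}\Phi\big(\Phi\Psi+(D^3\ln\Phi)\big),
\end{equation}
with $c$ a nonzero constant, and from (b) to (a) there are only their inverses.
\item From the sTB system to itself there is only the identity.
\item From the sTB system to an sAKNS system there is none. Its even member would equal $c\,\Phi^{\pm1}$, which is not invariant under the scalings.
\end{enumerate}
The scalings preserve $P$ and $Q$, and the maps in item 2 are (\ref{dbt}) followed by a scaling. By (\ref{main}) and (\ref{dbtcan}), {\it every nondegenerate local transformation among these systems maps each Hamiltonian structure to the corresponding one, up to a common sign.}

\section{Concluding remarks}

Equations (\ref{main}) and (\ref{dbtcan}) extend the canonical gauge equivalences of \cite{ST,TS} to all the hierarchies (\ref{lax}). For the sAKNS and sTB systems we have also shown that the known list of transformations is complete. In particular, the parity-changing ``quasi-DBT'' of \cite{ST} cannot be replaced by a local one that preserves parity, and the Toda shift has no local extension to (\ref{sakns}). The reason appears in step (ii): one fermion can follow the Toda lattice only backwards and the other only forwards.

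The uniqueness result concerns maps that are rational in the superfields and their derivatives, with no explicit dependence on $x$, $\theta$ or $t$. It does not restrict transformations defined through wave functions or differential relations, such as those of \cite{Sor,NLX}. We have proved it only for $k=N=1$. Whether a similar statement holds for the other hierarchies (\ref{lax}) remains open.

\begin{thebibliography}{99}
\bibitem{OS} W. Oevel and W. Strampp, Commun. Math. Phys. {\bf 157}, 51 (1993).
\bibitem{SY} A. B. Shabat and R. I. Yamilov, Leningrad Math. J. {\bf 2}, 377 (1991).
\bibitem{LSY} A. N. Leznov, A. B. Shabat and R. I. Yamilov, Phys. Lett. A {\bf 174}, 397 (1993).
\bibitem{MR} Yu. I. Manin and A. O. Radul, Commun. Math. Phys. {\bf 98}, 65 (1985).
\bibitem{AR} H. Aratyn and C. Rasinariu, Phys. Lett. B {\bf 391}, 99 (1997).
\bibitem{AD} H. Aratyn and A. Das, Mod. Phys. Lett. A {\bf 13}, 1185 (1998).
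\bibitem{BD} J. C. Brunelli and A. Das, Phys. Lett. B {\bf 337}, 303 (1994); {\bf 354}, 307 (1995).
\bibitem{ST} J.-C. Shaw and M.-H. Tu, {\it Canonical gauge equivalences of the sAKNS and sTB hierarchies}, solv-int/9712009.
\bibitem{ANP} H. Aratyn, E. Nissimov and S. Pacheva, {\it Supersymmetric KP hierarchy: ``ghost'' symmetry structure, reductions and Darboux-B\"acklund solutions}, solv-int/9801021.
\bibitem{TS} M.-H. Tu and J.-C. Shaw, {\it Hamiltonian structures of generalized Manin-Radul super KdV and constrained super KP hierarchies}, solv-int/9812017.
\bibitem{ST2} J.-C. Shaw and M.-H. Tu, {\it On the Miura and B\"acklund transformations associated with the supersymmetric Gelfand-Dickey bracket}, solv-int/9805002.
\bibitem{DG} F. Delduc and L. Gallot, Commun. Math. Phys. {\bf 190}, 395 (1997).
\bibitem{Sor} A. Sorin, {\it The discrete symmetries of the $N=2$ supersymmetric GNLS hierarchies}, solv-int/9701020.
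\bibitem{BS} L. Bonora and A. Sorin, {\it The Hamiltonian structure of the $N=2$ supersymmetric GNLS hierarchy}, hep-th/9704130.
\bibitem{HST} W.-J. Huang, J.-C. Shaw and M.-H. Tu, {\it Matrix formulation of Hamiltonian structures of constrained KP hierarchy}, solv-int/9801019.
\bibitem{FR} J. M. Figueroa-O'Farrill and E. Ramos, Phys. Lett. B {\bf 262}, 265 (1991).
\bibitem{Yu} F. Yu, J. Math. Phys. {\bf 33}, 3180 (1992).
\bibitem{DH} A. Das and W.-J. Huang, Mod. Phys. Lett. A {\bf 7}, 2159 (1992).
\bibitem{GD} I. M. Gel'fand and L. A. Dikii, Russian Math. Surveys {\bf 30}(5), 77 (1975).
\bibitem{SW} J. A. Sanders and J. P. Wang, J. Differential Equations {\bf 147}, 410 (1998).
\bibitem{NLX} X.-X. Niu, Q. P. Liu and L. Xue, {\it Darboux transformations for supersymmetric two-boson equation}, arXiv:1710.08739.
\end{thebibliography}

\end{document}
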